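\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Four Color Theorem for equal or separated lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar graph can be colored from lists of size four if adjacent vertices have equal lists (the Four Color Theorem), or if adjacent vertices share at most two colors (Zhu's theorem on $(4,2)$-choosability).
Several proposed list versions of the Four Color Theorem have turned out to be false.
We prove one that contains both results.
A planar graph is colorable from lists of size four provided that no two adjacent vertices share exactly three colors, and the edges whose ends share exactly two colors are at distance at least two from the edges whose ends have equal lists.
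In particular, it suffices that the lists of every two adjacent vertices are equal or share at most one color.
The same results hold for all graphs with no $K_5$ minor.
\end{abstract}

\section{Introduction}

A \emph{$k$-list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of exactly $k$ colors.
An \emph{$L$-coloring} is a proper coloring in which each vertex receives a color from its own list.
We call $uv$ a \emph{$t$-edge} if $|L(u)\cap L(v)|=t$.
The graph $G$ is \emph{$(k,s)$-choosable} if it has an $L$-coloring for every $k$-list assignment that has no $t$-edge with $t>s$.
Lists of size five always suffice for planar graphs~\cite{thomassen}, and lists of size four do not~\cite{voigt}.
This leads to the question of which 4-list assignments can always be colored.

One answer is that the lists should overlap very little.
Kratochv\'il, Tuza, and Voigt~\cite{ktv} asked whether planar graphs are $(4,2)$-choosable.
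Berikkyzy \emph{et al.}~\cite{berikkyzy} proved this for planar graphs without chorded $\ell$-cycles, for each $\ell\in\{5,6,7\}$.
Smith-Roberge~\cite{smith} proved it under a restriction on the lists of triangles, and Zhu~\cite{zhu} settled the question in full.
The opposite answer, that the lists should overlap completely, is the Four Color Theorem.

\begin{theorem}\label{thm:known}
A planar graph with a 4-list assignment $L$ has an $L$-coloring in each of the following situations:
\begin{itemize}
\item[-] Every edge is a 4-edge (Appel and Haken~\cite{ah}; see also~\cite{rsst}).
\item[-] Every edge is a 0-edge or a 1-edge (Kratochv\'il, Tuza, and Voigt~\cite{ktv}).
\item[-] Every edge is a 0-edge, a 1-edge, or a 2-edge (Zhu~\cite{zhu}).
\end{itemize}
\end{theorem}

The first of these statements has been hard to generalize.
Mirzakhani~\cite{mirzakhani} constructed an uncolorable planar example whose lists are 4-subsets of five colors and differ on adjacent vertices, so that every edge is a 3-edge.
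Kemnitz and Voigt~\cite{kv} constructed one in which two colors belong to every list.
The analogue for signed planar graphs is also false, as shown by Kardo\v{s} and Narboni~\cite{kn}.
The following strengthening remains open.

\begin{conjecture}[K\"undgen and Ramamurthi~\cite{kr}]\label{conj:kr}
A planar graph has an $L$-coloring whenever every list has the form $\{i,-i,j,-j\}$ with $i$ and $j$ distinct positive integers.
\end{conjecture}

Our main result shows that equal lists and separated lists can be used together in one graph.
A \emph{region} is a component, with at least two vertices, of the subgraph formed by the 4-edges.
All vertices of a region $R$ have the same list, which we denote by $L(R)$.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph, or more generally a graph with no $K_5$ minor.
Let $L$ be a 4-list assignment of $G$ with the following properties:
\begin{itemize}
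\item[(L1)] There is no 3-edge.
\item[(L2)] No 2-edge has an end in a region.
\item[(L3)] If both ends of a 2-edge $pq$ have neighbors in a region $R$, then $L(p)\cup L(q)$ contains at most one color of $L(R)$.
\end{itemize}
Then $G$ has an $L$-coloring.
\end{theorem}

There is no restriction on the number, size, or arrangement of the regions.
Conditions (L2) and (L3) hold whenever every end of a 2-edge is at distance at least two from every end of a 4-edge.
They are vacuous if there are no 4-edges or no 2-edges.
Thus Theorem~\ref{thm:main} contains all three parts of Theorem~\ref{thm:known}, as well as the following list version of the Four Color Theorem.

\begin{corollary}\label{cor:equal}
Let $L$ be a 4-list assignment of a planar graph $G$.
If every edge $uv$ satisfies $L(u)=L(v)$ or $|L(u)\cap L(v)|\le 1$, then $G$ has an $L$-coloring.
\end{corollary}

For example, a planar graph is colorable whenever its lists are blocks of one Steiner system $S(2,4,n)$, no matter how the blocks are assigned or repeated.
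The Four Color Theorem is the case $n=4$.

Call a set $I\subseteq\{0,1,2,3,4\}$ \emph{good} if a planar graph is colorable from lists of size four whenever each edge is a $t$-edge for some $t\in I$.
Theorem~\ref{thm:main} and Mirzakhani's example decide this for all but four sets.

\begin{corollary}\label{cor:patterns}
If $3\in I$, then $I$ is not good.
If $3\notin I$ and $\{2,4\}\not\subseteq I$, then $I$ is good.
\end{corollary}

Our proof uses the Four Color Theorem and does not reprove it.
It also does not settle Conjecture~\ref{conj:kr}, in which 2-edges and 4-edges may meet.

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:reducible} collects the local reductions.
In Section~\ref{sec:triangulations}, we prove a coloring theorem for near-triangulations (Theorem~\ref{thm:scheme}).
In Section~\ref{sec:minor}, we deduce a precoloring version of Theorem~\ref{thm:main} (Theorem~\ref{thm:strengthened}).

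\subsection{Preliminaries and Notation}

Graphs are finite and simple, and $N(v)$ is the set of neighbors of $v$.
A \emph{near-triangulation} is a 2-connected plane graph whose bounded faces are triangles.
Its vertices are \emph{outer} or \emph{interior} according to whether they lie on the outer cycle.
A \emph{chord} is a chord of the outer cycle.
The \emph{apex} of an edge of the outer cycle is the third vertex of the bounded face on that edge.
A triangle other than the outer cycle is \emph{separating} if it has a vertex inside it.

We use two results of Wagner~\cite{wagner}; see also~\cite[Section~7.3]{diestel}.
The first rests on the Four Color Theorem.
The second is his structure theorem, with the pieces listed in a convenient order.
Here $V_8$ is the cubic graph formed by an 8-cycle and its four long diagonals.

\begin{theorem}\label{thm:four}
Every graph with no $K_5$ minor is 4-colorable.
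\end{theorem}

\begin{theorem}\label{thm:wagner}
Let $\Gamma$ be a graph with at least three vertices and no $K_5$ minor, and let $e\in E(\Gamma)$.
Then $\Gamma$ is a spanning subgraph of a union $T_1\cup\dots\cup T_m$, where $e\in E(T_1)$, each $T_i$ is a plane triangulation or $V_8$, and $T_i\cap(T_1\cup\dots\cup T_{i-1})$ is an edge or a triangle for each $i\ge2$.
\end{theorem}

\section{Overview of Method}\label{sec:overview}

A vertex that lies in no region is \emph{single}.
A \emph{node} is a region or a single vertex, so the nodes partition $V(G)$ into connected sets.
By (L1) and (L2), a region shares at most one color with each adjacent node.

We have little control over the coloring of a large region.
However, Theorem~\ref{thm:four} lets a region keep its shared color away from any three adjacent nodes, provided the rest of the graph is sufficiently connected.
We therefore contract each region to a \emph{flexible} vertex, which receives no color and instead \emph{guards} up to three incident edges.
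Assigning three edges to each vertex is the idea behind the orientation proof of $(4,1)$-choosability in~\cite{ktv}.

Orientations cannot handle 2-edges, so we choose the guards and the colors of the single vertices together, by induction along the outer cycle.
This induction follows Zhu~\cite{zhu}, who in turn builds on Thomassen~\cite{thomassen}.
In the absence of flexible vertices, Theorem~\ref{thm:scheme} is essentially Zhu's inductive theorem.
The roots with two options, the primary neighbors, and the analysis of a chord with two colored ends come from his proof.
What we add is the treatment of flexible vertices and the passage from guards to colorings of regions.
Condition (L3) is needed because a flexible vertex, unlike a colored one, may take different colors from two adjacent neighbors.

\section{Reducible Configurations}\label{sec:reducible}

\subsection{Regions}

The first lemma uses the classical device of adding vertices to keep colors off part of a boundary.

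\begin{lemma}\label{lma:region}
Let $F$ be a graph with no $K_5$ minor, let $R\subseteq V(F)$, and let $A$ be a set of four colors.
Let $B_1,\dots,B_k$ be disjoint, connected, pairwise adjacent subgraphs of $F-R$, and let $c_1,\dots,c_k\in A$, not necessarily distinct.
Then $F[R]$ has a proper coloring from $A$ in which, for each $i$, no vertex with a neighbor in $B_i$ has color $c_i$.
\end{lemma}

\begin{proof}
For each color $c$ among $c_1,\dots,c_k$, the subgraphs $B_i$ with $c_i=c$ together induce a connected graph; contract it to a vertex $h_c$.
The resulting minor of $F$ has a proper coloring from $A$ by Theorem~\ref{thm:four}.
The vertices $h_c$ are pairwise adjacent, so we may permute the colors until each $h_c$ has color $c$.
Restrict this coloring to $R$.
\end{proof}

The subgraphs $B_i$ will come from the following standard fact.

\begin{fact}\label{fact:rooted}
Let $v_1,\dots,v_k$ be distinct vertices of a graph that is 2-connected or is $K_2$, where $k\le3$.
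Then there are disjoint, connected, pairwise adjacent subgraphs $B_1,\dots,B_k$ with $v_i\in V(B_i)$.
\end{fact}

\begin{proof}
The case $k\le1$ is trivial, and for $k=2$ we split a $v_1v_2$-path.
For $k=3$, take a cycle $C$ through $v_1$ and $v_2$.
If $v_3$ lies on $C$, split $C$ into three arcs.
Otherwise, there are two paths from $v_3$ to $C$, disjoint except at $v_3$, ending at distinct vertices $s$ and $t$.
Split $C$ into two arcs $B_1$ and $B_2$ that separate $v_1$ from $v_2$ and also separate $s$ from $t$.
Let $B_3$ be the union of the two paths with $s$ and $t$ deleted.
\end{proof}

\subsection{Schemes}

\begin{definition}
A \emph{scheme} is a graph whose vertices are \emph{plain} or \emph{flexible}, together with the following data.
Each plain vertex $v$ has a nonempty list $L(v)$, and its \emph{size} is $|L(v)|$.
Each flexible vertex has a positive integer \emph{size}.
Each edge $e$ joining a plain vertex to a flexible vertex has a color $\lambda(e)$, called its \emph{label}.

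A \emph{choice} at a plain vertex is a color from its list.
A \emph{choice} at a flexible vertex of size $k$ is a set of at most $k-1$ incident edges, which the vertex is said to \emph{guard}.
Given choices at both ends, an edge is \emph{safe} if one of the following holds:
\begin{itemize}
\item[-] One of its ends guards it.
\item[-] Both ends are plain and have different colors.
\item[-] Exactly one end is plain, and its color differs from the label of the edge.
\end{itemize}
\end{definition}

A scheme is \emph{separated outside} a vertex set $K$ if all adjacent plain vertices $p,q\notin K$ satisfy the following conditions.
\begin{itemize}
\item[(S1)] $|L(p)\cap L(q)|\le2$.
\item[(S2)] If $|L(p)\cap L(q)|=2$, and $s$ is a flexible common neighbor with $\lambda(sp)\in L(p)$ and $\lambda(sq)\in L(q)$, then $\lambda(sp)=\lambda(sq)$.
\end{itemize}
Both conditions are preserved when we delete vertices, delete colors from lists, or enlarge $K$.

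To \emph{remove} a vertex $v$ is to make a choice at $v$ and then delete $v$.
A neighbor $w$ is \emph{harmed} if some choice at $w$ would leave $vw$ unsafe.
In that case we lower the size of $w$ by one.
If $w$ is plain, we delete the unique offending color from $L(w)$; if $w$ is flexible, we set aside one of its guards for $vw$.
Any choices in the remaining scheme then make all edges at $v$ safe.

A vertex $v$ of size two can \emph{spare} a neighbor $u$ if $v$ can be removed without harming $u$.
A flexible vertex can do this by guarding $vu$, and a plain vertex can spare a flexible neighbor by avoiding the label.
Hence
\begin{equation}\label{eq:spare}
\text{$v$ can spare $u$ unless both are plain and $L(v)\subseteq L(u)$.}
\end{equation}

\begin{lemma}\label{lma:spare}
Let $v,w,z$ form a triangle in a scheme that is separated outside $K$, where $w,z\notin K$, $w$ has size three, and $z$ has size four.
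Suppose that removing $v$ harms $w$.
Then, after the removal, the size of $z$ can be brought to exactly three in such a way that $w$ can spare $z$.
\end{lemma}

\begin{proof}
By \eqref{eq:spare}, we may assume that $w$ and $z$ are plain.
If $z$ is not harmed, delete one color from $L(z)$, choosing one of the two remaining colors of $w$ if possible.

Suppose that $z$ is harmed.
If $w$ and $z$ shared at most one color before the removal, we are done.
Otherwise they shared exactly two, by (S1), and they lose the same color.
This is clear if $v$ is plain, and it follows from (S2) if $v$ is flexible.
So at most one common color remains.
\end{proof}

\section{Near-Triangulations}\label{sec:triangulations}

A \emph{rooted scheme} is a scheme on a near-triangulation with a distinguished edge $r_1r_2$ of the outer cycle, such that the scheme is separated outside $\{r_1,r_2\}$.
We call $r_1$ and $r_2$ the \emph{roots}, and we allow two kinds of root edge.
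\begin{itemize}
\item[-] It is \emph{rigid} if both roots have size one.
\item[-] It is \emph{loose} if one root has size two and the other has size one.
It is also \emph{loose} if both roots are plain with lists $\{a,a'\}$ and $\{b,b'\}$ of size two, and only the pairs of colors $(a,b)$ and $(a',b')$ are allowed.
\end{itemize}
A \emph{solution} is a choice at every vertex, allowed at the roots, that makes every edge other than $r_1r_2$ safe.

Any two distinct pairs of colors on plain roots define a loose root edge.
A loose root edge can be made rigid by discarding an option.
It can also absorb one harm to a root of size two, after which it is rigid.
Since roots have size at most two, two adjacent plain vertices share at most two colors even when one of them is a root.

Let $v$ be an outer vertex that is not a root.
Walk from $v$ along the outer cycle in each direction, stopping at the first root.
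The last neighbor of $v$ on each of these two walks is a \emph{primary neighbor} of $v$.
If $v$ is not an end of a chord, then its primary neighbors are its two neighbors on the outer cycle.

\begin{theorem}\label{thm:scheme}
Let $H$ be a rooted scheme whose interior vertices have size at least four.
Then $H$ has a solution in each of the following situations:
\begin{itemize}
\item[(A)] The root edge is rigid, and all other outer vertices have size at least three.
\item[(B)] The root edge is loose, and all other outer vertices have size at least three, except possibly one vertex $v^*$ of size two that can spare one of its primary neighbors.
\end{itemize}
\end{theorem}

\begin{proof}
Let $H$ be a counterexample with as few vertices as possible.
If (B) holds with no exceptional vertex, we make the root edge rigid and regard $H$ as satisfying (A).
By lowering sizes, we may assume that interior vertices have size four, and that outer vertices other than the roots and $v^*$ have size three.

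\begin{claim}\label{clm:separating}
$H$ has no separating triangle.
\end{claim}

\begin{proof}
Suppose that $t_1t_2t_3$ is separating.
By minimality, deleting the vertices inside it leaves a rooted scheme with a solution.
Now consider the triangle together with its inside.
Each $t_i$ keeps its color if it is plain, and guards no further edges if it is flexible.
Remove $t_3$, ignoring its edges to $t_1$ and $t_2$, and take $t_1t_2$ as a rigid root edge.
Each inside neighbor of $t_3$ is harmed at most once, so (A) holds.
Minimality gives a solution, and the two solutions combine to a solution of $H$.
\end{proof}

A chord $xy$ divides $H$ into two near-triangulations that meet in $xy$.
The \emph{near side} $H_1$ contains $r_1r_2$, and the \emph{far side} $H_2$ is the other one.
We use $xy$ as the root edge of $H_2$.

\begin{claim}\label{clm:farside}
If $H$ has a chord $xy$, then (B) holds and $v^*\in V(H_2)\setminus\{x,y\}$.
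\end{claim}

\begin{proof}
Suppose not.
If $v^*$ exists, then it lies in $H_1$ and has the same primary neighbors there as in $H$.
So $H_1$ has a solution by minimality.
Keep the colors of $x$ and $y$ if they are plain, and give them no further guards if they are flexible.
Then $H_2$ satisfies (A), and a solution of $H_2$ completes a solution of $H$.
\end{proof}

\begin{claim}\label{clm:chordless}
$H$ has no chord.
\end{claim}

\begin{proof}
Choose a chord $xy$ with $H_1$ as small as possible.
Then $H_1$ has no chord, since by Claim~\ref{clm:farside} such a chord would have $H_2$ on its far side and would have a smaller near side.
By the same claim, $v^*$ is not an end of any chord.
Hence $H_2$ satisfies (B), and has a solution, for every way of making $xy$ loose without enlarging the lists of $x$ and $y$.
In $H_1$, the root edge is loose and all other outer vertices have size three.
We may assume that $y$ is not a root of $H$.

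\medskip\noindent\textit{Case 1: $x$ or $y$ is flexible.}
If $y$ is flexible, lower its size to two in $H_1$.
It can spare $x$, so $H_1$ has a solution by (B).
The unused guard of $y$ makes $xy$ loose in $H_2$, so this solution extends to $H$.

If $y$ is plain, then $x$ is flexible; give $x$ size one in $H_2$.
At most one color of $y$ fails to extend to a solution of $H_2$, since two such colors would define a loose root edge.
Delete that color from $L(y)$, or any color if there is none.
Now $y$ can spare $x$, so $H_1$ has a solution by (B), and it extends to $H$.

\medskip
From now on, $x$ and $y$ are plain.
At most one pair in $L(x)\times L(y)$ fails to extend to a solution of $H_2$.
Fix $(c,c')\in L(x)\times L(y)$ such that every other pair extends.
It suffices to find a solution of $H_1$ in which $(x,y)$ is not colored $(c,c')$.

\medskip\noindent\textit{Case 2: $x$ is a root of $H$.}
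If $x$ has a color other than $c$, make the root edge rigid using that color and apply (A) to $H_1$.
Otherwise $x$ has size one.
Delete $c'$ from $L(y)$; then $y$ can spare $x$, and (B) applies to $H_1$.

\medskip
From now on, neither $x$ nor $y$ is a root of $H$.
Let $x',x,y,y'$ be consecutive on the outer cycle of $H_1$.
If $x$ can spare $x'$ or $y$ after $c$ is deleted from its list, then we are done by (B).
The same holds for $y$ and $c'$.
By \eqref{eq:spare} and (S1), we may therefore assume that $x'$ and $y'$ are plain, and that there are colors $\alpha,\beta$ with
\[
L(x)=\{\alpha,\beta,c\},\qquad L(y)=\{\alpha,\beta,c'\},\qquad \{\alpha,\beta\}\subseteq L(x')\cap L(y').
\]
Adjacent plain vertices share at most two colors, so $c\ne c'$, $c\notin L(x')$, and $c'\notin L(y')$.

Let $z$ be the apex of $xy$ in $H_1$.
Since $H_1$ has no chord and no separating triangle, $z$ is interior and is the only common neighbor of $x$ and $y$ in $H_1$.
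Thus $H'=H_1-\{x,y\}$ is a near-triangulation.
For $a\in\{\alpha,\beta\}$, let $M_a$ be the move that removes $x$ with color $a$ and $y$ with color $c'$.
This move harms $x'$, harms no other outer vertex of $H_1$, and harms each interior vertex other than $z$ at most once.

If $M_a$ harms $z$ twice, then $z$ is plain by (S2), and $\{a,c'\}\subseteq L(z)$.
This cannot happen for both values of $a$, since $z$ shares at most two colors with $y$.

\medskip\noindent\textit{Case 3: $x'$ or $y'$ is a root of $H$.}
By symmetry, let $x'$ be a root; it has size two.
Apply a move $M_a$ that harms $z$ at most once.
The root edge absorbs the harm to $x'$, and $H'$ satisfies (A).

\medskip\noindent\textit{Case 4: Neither $x'$ nor $y'$ is a root of $H$.}
Let $x''$ and $y''$ be the other neighbors of $x'$ and $y'$ on the outer cycle of $H_1$.
This cycle has length at least six, so $x'$ and $y'$ are not adjacent.
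In $H'$, the primary neighbors of $x'$ are $x''$ and a vertex $q\in N(x)\cup N(y)$ that is interior in $H_1$.
If a move $M_a$ harms $z$ at most once and lets $x'$ spare $x''$ or $q$, then $H'$ satisfies (B) and we are done.
Assume that no such move exists, and likewise with the roles of $x$ and $y$ exchanged.

The vertex $x'$ can spare $x''$ after at least one of $M_\alpha$ and $M_\beta$, since otherwise $L(x')\subseteq L(x'')$.
So one of the two moves, say $M_\alpha$, harms $z$ twice.
Then $z$ is plain, $\alpha,c'\in L(z)$, and $\beta\notin L(z)$.
The symmetric argument gives $c\in L(z)$.
Hence
\[
L(z)=\{\alpha,c,c',g\}\qquad\text{for some color } g\ne\beta .
\]

The move $M_\beta$ harms $z$ only once, so after it $x'$ cannot spare $x''$.
Thus $x''$ is plain and its list contains $L(x')\setminus\{\beta\}$, which implies $\beta\notin L(x'')$.
Moreover, $q$ is adjacent to $y$.
Otherwise $x,x',q$ form a triangle, and by Lemma~\ref{lma:spare} we could arrange for $x'$ to spare $q$.

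Symmetrically, $y''$ is plain, $\beta\notin L(y'')$, and some interior vertex $q'$ of $H_1$ is adjacent to both $y'$ and $x$.
The paths $x'qy$ and $xq'y'$ must meet by planarity.
So $q=q'$ is a common neighbor of $x$ and $y$, and therefore equals $z$.
By Claim~\ref{clm:separating}, the neighbors of $x$ in $H_1$ are exactly $x',z,y$, and those of $y$ are exactly $x,z,y'$.

Let $w$ be the last neighbor of $z$ on the walk $y',y'',\dots$ along the outer cycle of $H_1$ up to the first root.
Remove $x',x,y$ from $H_1$ with colors $\beta,\alpha,c'$, respectively.
No remaining outer vertex of $H_1$ is harmed, the list of $z$ becomes $\{c,g\}$, and every other vertex is harmed at most once.
The remaining graph is a near-triangulation in which $w$ is a primary neighbor of $z$.
If $z$ can spare $w$, then we are done by (B).
So $w$ is plain and $\{c,g\}\subseteq L(w)$.
In particular $w\ne y'$, since $L(y')$ has only one color other than $\alpha$ and $\beta$.

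Return to $H_1$ and instead remove $x,y,y'$ with colors $c,\alpha,\beta$, respectively.
Now the list of $z$ becomes $\{c',g\}$, and $w$ is again an unharmed primary neighbor of $z$.
We are done by (B) unless $\{c',g\}\subseteq L(w)$.
But then $w$ and $z$ share the three colors $c,c',g$, which is impossible.

\medskip
In every case $H$ has a solution, a contradiction.
\end{proof}

Suppose that $H$ is not a triangle.
By Claims~\ref{clm:separating} and~\ref{clm:chordless}, the apex of each edge of the outer cycle is interior, and deleting an outer vertex $v$ leaves a near-triangulation.
Moreover, the two neighbors of $v$ on the old outer cycle are not ends of any chord of $H-v$, unless they are adjacent to each other.
In that event the old outer cycle is a triangle, and the edge between them lies on the new outer cycle.
So in all cases they are not ends of chords.

\medskip\noindent\textit{Suppose that (A) holds.}
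If $H$ is a triangle, then its third vertex has size three and can absorb harm from both roots.
Otherwise, let $u\ne r_1$ be the other neighbor of $r_2$ on the outer cycle.
Let $w$ be the apex of $r_1r_2$ and let $z$ be the apex of $r_2u$, where possibly $w=z$.
Remove $r_2$, ignoring the root edge.
If $u$ is harmed, use Lemma~\ref{lma:spare} to make $u$ able to spare its primary neighbor $z$.

The vertex $w$ now has size at least three.
Apply the harm, if any, that $r_1$ does to $w$, so that $r_1w$ will be safe, and then lower the size of $w$ to two.
This does not affect the ability of $u$ to spare $z$.
With the loose root edge $r_1w$, the scheme $H-r_2$ satisfies (B).
It has a solution by minimality, and hence so does $H$.

\medskip\noindent\textit{Suppose that (B) holds.}
Let $u$ and $w$ be the neighbors of $v^*$ on the outer cycle, named so that $v^*$ can spare $u$.
At most one root has size one, and $v^*$ can spare such a root if they are adjacent.
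So we may assume that $w$ is not a root of size one.
Remove $v^*$ without harming $u$.

If $w$ is a root, then the root edge absorbs any harm to $w$.
This finishes the solution if $H$ is a triangle, and otherwise $H-v^*$ satisfies (A).
If $w$ is not a root, let $z$ be the apex of $v^*w$, which is a primary neighbor of $w$ in $H-v^*$.
Either $w$ is unharmed, or Lemma~\ref{lma:spare} makes $w$ able to spare $z$.
So $H-v^*$ satisfies (B).
Again $H$ has a solution, and this contradiction completes the proof.
\end{proof}

\begin{corollary}\label{cor:piece}
Let $T$ be a plane triangulation or $V_8$, and let $K$ be the vertex set of an edge or triangle of $T$.
Let $H$ be a scheme on a spanning subgraph of $T$ that is separated outside $K$.
Suppose that the vertices of $K$ have size one and all others have size four.
Then there are choices that make safe every edge of $H$ with an end outside $K$.
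\end{corollary}

\begin{proof}
If $T=V_8$, remove the vertices one at a time, starting with $K$ and ignoring the edge inside $K$.
Each other vertex is harmed at most three times, so it has a choice when its turn comes.

Let $T$ be a triangulation.
Subdivide each edge of $T$ that is neither in $H$ nor inside $K$.
Then place a new vertex in every face and join it to the boundary of that face.
Make all new vertices plain, with pairwise disjoint lists of four new colors.
Where an edge not in $H$ needs a label, use a color that is in no list.
The result is a scheme on a triangulation, and it is separated outside $K$.

If $|K|=2$, take a face on this edge as the outer face and apply Theorem~\ref{thm:scheme}(A).
If $|K|=3$, treat the two sides of the triangle separately.
On each side, remove one vertex of $K$ and use the other two as a rigid root edge, as in Claim~\ref{clm:separating}; then Theorem~\ref{thm:scheme}(A) applies.
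Finally, discard the new vertices and edges.
\end{proof}

\section{No $K_5$ Minor}\label{sec:minor}

We obtain Theorem~\ref{thm:main} by taking $\mathcal P=\emptyset$ in the following statement.

\begin{theorem}\label{thm:strengthened}
Let $G$ be a graph with no $K_5$ minor, and let $L$ be a 4-list assignment satisfying (L1)--(L3).
Let $\mathcal P$ be a set of at most two nodes.
If $|\mathcal P|=2$, assume that some graph $G^+$ with no $K_5$ minor is obtained from $G$ by adding at most one edge between these two nodes, and that they are adjacent in $G^+$.
Then every $L$-coloring of the subgraph induced by the nodes in $\mathcal P$ extends to an $L$-coloring of $G$.
\end{theorem}

\begin{proof}
Choose a counterexample with as few nodes as possible and, subject to this, with $|\mathcal P|$ as large as possible.
Some node is not in $\mathcal P$.
Note that a subgraph induced by a collection of nodes has exactly those nodes, and it still satisfies (L1)--(L3).

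\begin{claim}
$|\mathcal P|=2$.
\end{claim}

\begin{proof}
If $\mathcal P=\emptyset$, color any one node, using Theorem~\ref{thm:four} for a region, and add it to $\mathcal P$.

If $\mathcal P=\{X\}$, choose another node $Y$, adjacent to $X$ if possible.
If $Y$ is single, then the coloring of $X$ forbids at most one of its colors.
If $Y$ is a region, then Lemma~\ref{lma:region} with $k\le1$ colors $Y$ so that any color it shares with $X$ is absent from the neighbors of $X$.
So the coloring extends to $Y$.
If $X$ and $Y$ are not adjacent, then an edge added between them is a bridge and creates no $K_5$ minor.
We may therefore add $Y$ to $\mathcal P$.

In both cases we obtain a counterexample with larger $|\mathcal P|$, a contradiction.
\end{proof}

Write $\mathcal P=\{X,Y\}$.
Let $\Gamma$ be the graph obtained from $G^+$ by contracting every node to a vertex.
It has at least three vertices and no $K_5$ minor.
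Every edge of $\Gamma$, except possibly $XY$, comes from an edge of $G$.

\begin{claim}\label{clm:threeconn}
$\Gamma$ is 3-connected or is a triangle.
\end{claim}

\begin{proof}
Otherwise $\Gamma$ has an inclusion-minimal vertex cut $S$ with $|S|\le2$, possibly empty.
Since $X$ and $Y$ are adjacent, some component $C$ of $\Gamma-S$ contains neither of them.
Let $C'$ be another component.
By minimality, the given coloring extends to all nodes outside $C$.

Let $G_2$ be the subgraph of $G$ induced by the nodes in $S$ and $C$.
It has fewer nodes than $G$, and the nodes in $S$ are now colored.
If $|S|=2$, then both nodes of $S$ have neighbors in $C'$, so $G^+$ contains a path between them whose internal vertices lie in the nodes of $C'$.
Contracting this path to an edge shows that $G_2$, with an edge between the two nodes of $S$, is a minor of $G^+$.
Thus the theorem applies to $G_2$ with $S$ in place of $\mathcal P$.
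The coloring extends to $C$, a contradiction.
\end{proof}

We now make $\Gamma$ into a scheme.
Single vertices are plain and keep their lists.
Regions are flexible and have size four.
An edge other than $XY$ between a region and a single vertex is labeled by their common color, if they have one.
Any other edge that needs a label receives a color that is in no list.
This scheme is separated outside $\{X,Y\}$.
Indeed, (S1) follows from (L1) and the definition of a single vertex, and (S2) follows from (L3).

Give $X$ and $Y$ size one, so that each keeps its given color if it is single and guards nothing if it is a region.
Let $T_1,\dots,T_m$ be given by Theorem~\ref{thm:wagner} with $e=XY$.
Apply Corollary~\ref{cor:piece} to $\Gamma\cap T_1$ with $K=\{X,Y\}$.
Then apply it in turn to each $\Gamma\cap T_i$, where $K$ consists of the vertices of $T_i$ that lie in earlier pieces.
At each step, the plain vertices of $K$ keep their colors and the flexible ones guard no further edges.
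We obtain a color for every single vertex, and at most three guarded edges at every region outside $\mathcal P$, such that all edges of $\Gamma-XY$ are safe.

It remains to color each region $R\notin\mathcal P$.
Let $N_1,\dots,N_k$ be the nodes that share a color with $R$ and are joined to $R$ by an edge that $R$ guards.
Then $k\le3$.
Let $c_i$ be the unique color that $N_i$ shares with $R$.

By Claim~\ref{clm:threeconn}, the graph $\Gamma-R$ is 2-connected or is $K_2$.
Apply Fact~\ref{fact:rooted} to it and then expand the nodes.
This gives disjoint, connected, pairwise adjacent subgraphs $B_1,\dots,B_k$ of $G^+-R$ with $N_i\subseteq V(B_i)$.
By Lemma~\ref{lma:region}, we can color $R$ properly from $L(R)$ so that, for each $i$, no vertex of $R$ with a neighbor in $N_i$ has color $c_i$.
This step uses no colors assigned outside $R$, so we can carry it out independently for all such regions.

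Every edge inside a node, and every edge between $X$ and $Y$, is properly colored.
Consider any other edge $uv$ of $G$; its image in $\Gamma$ is safe.
If $u$ and $v$ are both single, then they have different colors.
Otherwise, their lists share at most one color, and we may assume that they share a color $c$.
Either one end is a single vertex whose color is not $c$, or one end lies in a region that guards the image of $uv$ and so is not colored $c$.
Hence $uv$ is properly colored.
We have extended the given coloring to $G$, a contradiction.
\end{proof}

\section{Conclusion and Future Work}

Theorem~\ref{thm:main} places the Four Color Theorem and the $(4,2)$-choosability of planar graphs in a single statement, and Mirzakhani's example shows that (L1) cannot be dropped.
We do not know whether (L2) and (L3) are necessary.
If both can be dropped, then the four sets left open by Corollary~\ref{cor:patterns} are good.
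Already the set $\{0,2,4\}$ would give Conjecture~\ref{conj:kr}.

Dropping (L3) would require more information about a region than its three guards, because Corollary~\ref{cor:piece} is false without (S2).
To see this, take an octahedron in which one face consists of flexible vertices of size one.
Give the three opposite vertices the lists $\{a_i,b_i,5,6\}$, where all the colors $a_i$ and $b_i$ are new and distinct.
Label the two edges from the $i$th of these vertices to flexible vertices by $a_i$ and $b_i$.
Only the colors $5$ and $6$ then remain for a triangle.
The same obstruction underlies Smith-Roberge's counterexample~\cite{smith} to the correspondence version of $(4,2)$-choosability.

Finally, our methods do not decide \v{S}krekovski's conjecture~\cite{skrekovski} that planar graphs are $(3,1)$-choosable.

\end{document}
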